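# Mind the gap: Sideband closure guarantees signal-region closure for transport templates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly-supervised resonance searches fit a background template in the mass sidebands and use it in a signal region where it cannot be checked. The transport model TRANSIT comes with a proof of mass decorrelation, but only on the training range and at exactly optimal losses. We prove a guarantee that holds at non-zero loss and inside the signal region. Suppose that the encoder is an invertible real-analytic network with bounded weights, and that the mass dependence of the background is an analytic transport. Then the squared Hellinger error of the template at every mass is at most a constant times the adversarial loss gap on the sidebands. The constant is independent of the trained weights and of the background shape, which can be any density on a fixed compact set. The same bound controls sculpting and the spurious significance of every classifier. For triangular polynomial transports of degree $k$ we obtain the explicit, dimension-free factor $2^{k+1}-1$. We also show that $n$ sideband events predict all cuts on tree ensembles of bounded size at the optimal rate $n^{-1/2}$. The results are theoretical, and the general constant is not explicit.

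## 1 Introduction

Many extensions of the Standard Model predict a particle that would appear at the LHC as a peak in an invariant-mass spectrum. Its other properties are unknown, which motivates model-agnostic searches. A weakly-supervised search [1] chooses a signal region (SR) in the mass $m$ and learns the background distribution of further features $x$ in the sidebands (SB). This distribution is carried into the SR as a template, and a classifier looks for differences between template and data. The classifier responds to template errors as readily as to a signal.

Templates can be generated from noise, as in CATHODE [2] and SIGMA [3], or made by moving SB events to new masses, as in CURTAINs [4], RAD-OT [5] and TRANSIT [6]. TRANSIT trains about ten times faster than earlier deep-learning methods. Like LaCATHODE [7], it also provides mass-decorrelated latent variables. Its authors prove this decorrelation when their reconstruction, consistency and adversarial losses are all exactly optimal. The proof covers only the masses seen by the discriminator and gives no bound for an imperfect fit. Closure in the SR is demonstrated on simulation.

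Other work leaves this gap open. Domain adaptation on the SB reduces sculpting empirically [8]. The test of Ref. [9] learns its decorrelation map from simulated background. Weighted conformal calibration [10] is exact given the true SB-to-SR density ratio, and otherwise loses an amount set by the unknown error of that ratio. A recent review lists the accuracy of multi-dimensional data-driven references as an open question [11].

In mathematics, Remez-type inequalities transfer an error between regions for polynomials [12] and for finite-dimensional analytic families [13]. They do not apply directly here, because the background shape is an unknown function with no regularity. For general bounded analytic functions, continuation loses a power of the error [14].

In this work we show that, for invertible analytic transports, the SR error is bounded *linearly* by the SB error, uniformly over background shapes. To our knowledge, this is the first such bound for a learned template. It strengthens the theorem of Ref. [6] in three ways: it allows non-zero loss, it holds in the SR, and it has a finite-sample version.

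Section 2 describes the data model and Section 3 the method. Section 4 states the results and Section 5 concludes. The main proofs are in the appendices.

## 2 Data model

An event has features $x\in\mathbb R^D$ and a mass in the compact interval $J=\mathrm{SB}\cup\mathrm{SR}$. For illustration we use the LHC Olympics windows of Ref. [6]: $J=[3.0,4.6]$ TeV and $\mathrm{SR}=[3.3,3.7]$ TeV. The SB masses have density $\mu$. We assume $\mu\ge\mu_0>0$ on some open interval $S\subset\mathrm{SB}$. The background density at mass $m$ is $P_m$.

Fix an open interval $I\supset J$. A family of encoders $e_\theta(x,m)$, with $\theta$ in a closed box $\Theta$, is **admissible** if, for some open $\Theta^\circ\supset\Theta$:

- $e_\theta(x,m)$ is real-analytic in $(\theta,x,m)\in\Theta^\circ\times\mathbb R^D\times I$;
- each $e_\theta(\cdot,m)$ is a diffeomorphism of $\mathbb R^D$.

The inverse $d_\theta(z,m)$ is the decoder. It is jointly analytic by the inverse function theorem.

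**Assumption A.** There are an admissible family with decoders $d^*_{\theta^*}$, $\theta^*\in\Theta^*$, and a compact set $K$ such that $P_m$ is the law of $d^*_{\theta^*}(Z^*,m)$. Here $\theta^*$ is unknown, and $Z^*$ has an unknown, mass-independent density $p$ that vanishes outside $K$.

This family need not be the one that is fitted, and it may consist of a single map. The density $p$ may have edges, arbitrarily sharp peaks and arbitrary correlations. We measure errors by the Hellinger distance, $H^2(a,b)=\int(\sqrt a-\sqrt b)^2$.

## 3 Method

### 3.1 Main principles

When $p$ is rough, $P_m(x)$ need not even be continuous in $m$, so densities cannot be continued analytically. We use instead the fact that transports can be composed.

Suppose that the encoder gives almost the same latent law at two SB masses. The map that relates these two laws then almost preserves $p$. Errors at most add under composition, so any short product of such maps also almost preserves $p$.

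Analyticity implies that one product of fixed length moves each event in every direction in which the SR maps move it, with controlled speed. Averaging over this product smooths $p$ in those directions, at a cost proportional to the SB error. The smoothed density can then be followed across the gap.

The proof borrows three ideas: generating directions by composing maps [15], smoothing along such compositions [16], and finite generation for analytic families of diffeomorphisms [17].

### 3.2 Transport model

We keep the encoder–decoder form of TRANSIT but make the decoder the exact inverse of the encoder. Its reconstruction and consistency losses then vanish identically. Invertible and adversarial decorrelation are established techniques [7, 18, 19]; our contribution is the guarantee.

Let $q_m$ be the density of $Z=e_\theta(X,M)$ given $M=m$, and let $\bar q=\int q_s\,\mu(s)\,ds$. The template $\hat P_m$ is the law of $d_\theta(Z,m)$ with $Z\sim\bar q$. No prior is placed on $Z$.

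**Adversarial loss.** Let $\hat M$ be an independent copy of the SB mass. A discriminator separates $(Z,M)$ from $(Z,\hat M)$. By invertibility, this is equivalent to separating true from transported events. The encoder minimises the loss gap

$$\Delta(\theta)=\ln4-\inf_{\text{discriminators}}\mathrm{BCE}=2\,\mathrm{JSD}\big((Z,M),(Z,\hat M)\big),$$

where BCE is the binary cross entropy and JSD is the Jensen–Shannon divergence [20].

For two densities $a,b$, the JSD is the integral of $(a+b)/2$ times the relative entropy between a coin of bias $a/(a+b)$ and a fair coin. Pinsker's inequality therefore gives

$$\mathrm{JSD}\ge\frac14\int\frac{(a-b)^2}{a+b}\ge\frac14H^2(a,b).$$

Since $H$ is invariant under diffeomorphisms, the SB error $\mathcal E$ satisfies

$$\mathcal E^2:=\int H^2(P_s,\hat P_s)\,\mu(s)\,ds=\int H^2(q_s,\bar q)\,\mu(s)\,ds\le2\Delta. \tag{1}$$

### 3.3 Architecture

The SiLU activation used in TRANSIT is real-analytic. Residual SiLU blocks are therefore admissible if the latent dimension is $D$ and each residual branch has Lipschitz constant below one in $x$ [21]. Affine coupling blocks [22] with SiLU conditioners are admissible for any box of weights. Depth and width are arbitrary.

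### 3.4 Anomaly detection strategies

We consider both strategies of Ref. [6]. The first compares SR data with the template. The second cuts on $z$ and looks for a bump in the mass spectrum.

## 4 Results

### 4.1 Template quality

**Theorem 1.** *Let the encoder family be admissible and let Assumption A hold. There is a constant $C$, depending only on the two families and on $K,J,S,\mu_0$, such that for all $\theta$, $\theta^*$ and $p$,*

$$\sup_{m\in J}H^2(P_m,\hat P_m)\le C\,\mathcal E^2\le2C\,\Delta(\theta). \tag{2}$$

*The first inequality also holds, with the same $C$, if $\bar q$ is replaced by any density $r$ in the definitions of $\hat P_m$ and $\mathcal E$.*

The proof is in App. A. The power of $\mathcal E$ is optimal, since the supremum is at least the SB average. The weights need not be identifiable or at an optimum.

A Gaussian $r$ covers CATHODE and LaCATHODE with analytic flows. Those flows must also fit $p$ to make $\mathcal E$ small. With $r=\bar q$, the true transport achieves $\mathcal E=0$ however complicated $p$ is. This gives a precise form to the argument of Ref. [6] that a transport need not learn mass-independent structure.

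The bound is stable under violations of Assumption A. Suppose that $H(P_m,P'_m)\le\eta$ on $J$ for some $P'$ that satisfies it. Applying the theorem to $P'$, with $r$ equal to the actual $\bar q$, and using the triangle inequality gives

$$\sup_{m\in J}H(P_m,\hat P_m)\le\sqrt C\,(\mathcal E+\eta)+\eta .$$

This covers, for example, tails outside $K$.

For one class of nonlinear transports the constant is explicit. Give $x_j$ an integer weight $w_j\in\{1,\dots,k\}$ and give $m$ weight one. Call a map **triangular of degree $k$** if it has the form

$$x_j\mapsto x_j+f_j(x_1,\dots,x_{j-1},m),$$

where $f_j$ is a polynomial of weighted degree at most $w_j$. This includes polynomial shifts and mass-dependent shears.

**Theorem 2.** *Let the true and fitted encoders be triangular of degree $k$ for the same weights $w_j$. Let $p$ and $r$ be arbitrary densities, and put $h(m)=H(P_m,\hat P_m)$. For every step $\tau$ such that the masses below lie in $J$,*

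$$h(m)\le\sum_{j=1}^{k+1}\binom{k+1}{j}\,h(m+j\tau). \tag{3}$$

The proof is in App. B. The coefficients sum to $2^{k+1}-1$, whatever the dimension, the support of $p$ or the size of the polynomial coefficients.

For the windows of Section 2 and $k=2$, choose $\tau=(4.6\text{ TeV}-m)/3$. All three masses then lie in the upper SB, so

$$\sup_{\mathrm{SR}}h\le7\,\sup_{\mathrm{SB}}h .$$

### 4.2 Decorrelation

**Corollary 1.** *In the setting of Theorem 1, let $F(z)\in[0,1]$ be any latent selection. Its background efficiency $\epsilon_F(m)=\int Fq_m$ and its SB average $\bar\epsilon_F=\int F\bar q$ obey*

$$\sup_{m\in J}\left|\sqrt{\epsilon_F(m)}-\sqrt{\bar\epsilon_F}\right|\le\sqrt{2C\Delta}.$$

*Proof.* The triangle inequality in $L^2(F\,dz)$ bounds the difference by $H(q_m,\bar q)=H(P_m,\hat P_m)$. ∎

This applies to any analytic TRANSIT network $(e,d)$ with zero reconstruction and consistency losses. The two corresponding identities hold on a set of positive measure, and hence everywhere. For a fixed mass $m_0$, the map $x\mapsto d(e(x,m),m_0)$ is then an admissible encoder with the same transport. The TRANSIT latent variable is a fixed function of its output. At $\Delta=0$, Eq. (1) recovers the independence proved in Ref. [6], and Corollary 1 extends it into the SR.

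App. D shows why we restrict the encoder. With an enlarged latent space, the TRANSIT losses can be arbitrarily close to optimal while $z$ determines $m$ exactly. If only a scalar score is decorrelated, SB closure can be arbitrarily good while sculpting in the SR remains of order one.

### 4.3 Anomaly detection

**Corollary 2.** *In the setting of Theorem 1, let the SR contain $N$ expected background events with a given mass spectrum. For every selection $f(x,m)\in[0,1]$, the expected true and template yields satisfy*

$$2\left|\sqrt{B_f}-\sqrt{\hat B_f}\right|\le\sqrt{8CN\Delta}.$$

*Proof.* Apply the preceding argument to the joint densities of $(x,m)$ in the SR. ∎

The left side is the variance-stabilised form of the spurious significance $|B_f-\hat B_f|/\sqrt{B_f}$. The bound holds simultaneously for all classifiers and all background rejections.

The gap $\Delta$ refers to an ideal discriminator and infinite data. We now replace it by an empirical quantity. Call a family of functions **definable** if it is described by one first-order formula involving real parameters, polynomials, the exponential and analytic functions restricted to compact boxes. Examples are cuts on boosted trees with a bounded number of leaves, and cuts on fixed-size ReLU or SiLU networks.

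Take $n\ge2$ independent SB events and put $z_i=e_\theta(x_i,m_i)$. For a class $\mathcal D$ of discriminators, define

$$\hat\Delta_n(\theta)=\sup_{\kappa\in\mathcal D}\left|\frac1{\lfloor n/2\rfloor}\sum_{i\le n/2}\big[\kappa(z_{2i},m_{2i})-\kappa(z_{2i},m_{2i-1})\big]\right| .$$

**Theorem 3.** *In the setting of Theorem 1, suppose that $\mu$ is monotone on $S$. Let $\mathcal F$ be a definable family of selections $\mathbb R^D\to[0,1]$. There are a bounded definable class $\mathcal D$ and a constant $C'$, depending only on $\mathcal F$ and on the same quantities as $C$, with the following property. With probability at least $1-\delta$, for all $\theta\in\Theta$,*

$$\sup_{m\in J,\,f\in\mathcal F}\left|\frac1n\sum_{i=1}^nf\big(d_\theta(z_i,m)\big)-\int fP_m\right|\le C'\left(\hat\Delta_n(\theta)+\sqrt{\frac{\ln(2/\delta)}{n}}\right).$$

*If the true transport belongs to the fitted family, then on the same event $\inf_\theta\hat\Delta_n(\theta)\le C'\sqrt{\ln(2/\delta)/n}$.*

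The proof is in App. C. In the latter case, a near-minimiser of $\hat\Delta_n$ predicts every cut at every mass with error $O(n^{-1/2})$. This holds for a window of fixed width, in any dimension, and without smoothness of $p$. The rate cannot be improved, because a single efficiency has a binomial error of this order even when $x$ is independent of $m$.

### 4.4 Computational efficiency

A TRANSIT training step evaluates the encoder twice and the decoder at least twice. A step on the loss of Section 3.2 evaluates the encoder once and needs neither the decoder nor a Jacobian determinant. These are operation counts. We have not measured training times, and an invertible encoder may need more layers.

## 5 Conclusions

We have shown that an invertible analytic transport that closes on the sidebands also closes in the signal region. The error grows by at most a constant factor, uniformly over background shapes. This turns the exact, sideband-only decorrelation theorem of TRANSIT into a quantitative bound on template error, sculpting and spurious significance in the region where the search is made.

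The result has limits. Assumption A cannot be verified in a blinded window, although App. D shows that smoothness alone would not suffice. The general constant is not explicit and may be very large for big networks. We give no efficient algorithm for constructing or optimising over $\mathcal D$. We ran no experiments and claim no measured gain in sensitivity or speed. Explicit constants beyond the triangular class are the natural next step.

## Appendix

## A Proof of the closure theorem

We use two standard results.

- **Frisch's theorem** [23]. The ring of germs of real-analytic functions along a closed box, or at a point, is Noetherian.
- **Krull's intersection theorem** [24]. Let $\mathcal O$ be a Noetherian local ring with maximal ideal $\mathfrak m$. Every submodule $\mathcal M\subset\mathcal O^\nu$ equals $\bigcap_k(\mathcal M+\mathfrak m^k\mathcal O^\nu)$.

### A.1 Operators and words

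Write $\xi=(\theta,\theta^*)\in\Xi=\Theta\times\Theta^*$ and $g_m=e_\theta(\cdot,m)\circ d^*_{\theta^*}(\cdot,m)$. Fix $\alpha\in\{\tfrac12,1\}$. For a diffeomorphism $g$, put

$$T_g\psi=(\psi\circ g^{-1})\,|\det\nabla g^{-1}|^\alpha .$$

This is an isometry of $L^{1/\alpha}$, and $T_gT_{g'}=T_{g\circ g'}$. With $U_m=T_{g_m}$ we have $q_m^\alpha=U_mp^\alpha$.

On smooth functions, the chain rule shows that $G_m=U_m^{-1}\partial_mU_m$ has the form $v\cdot\nabla+c$, with $v$ and $c$ analytic in $(x,\xi,m)$. We identify such an operator with its $D+1$ coefficients. Conjugation by $T_g$, for $g$ analytic, preserves this form.

For $s,s'\in S$, let $R(s,s')=U_{s'}^{-1}U_s$. A *word* is a product

$$W_t=R(s_1,s_1')\cdots R(s_L,s_L'),\qquad t=(s_1,s_1',\dots,s_L,s_L')\in S^{2L}.$$

The empty word is the identity. Since $R(s,s')^{-1}=R(s',s)$, the inverse of a word is a word.

Let $W^{(l)}$ be the product of the first $l$ factors, and let $V_i(t)=(\partial_{t_i}W_t)W_t^{-1}$. We have $\partial_sR=RG_s$ and $\partial_{s'}R=-G_{s'}R$. Hence the operators $V_i$ for the coordinates $s_l$ and $s_l'$ are, respectively,

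$$W^{(l)}G_{s_l}(W^{(l)})^{-1}\qquad\text{and}\qquad-W^{(l-1)}G_{s_l'}(W^{(l-1)})^{-1}. \tag{4}$$

### A.2 One word generates all directions

**Lemma 1.** *Let $\mathcal O$ be the ring of analytic germs at $y_0$, and let $Y_1,\dots,Y_\rho$ generate a submodule $\mathcal M\subset\mathcal O^\nu$. Let $Y(y,u)$ be analytic near $\{y_0\}\times\mathcal U$, where $\mathcal U$ is open and connected. Suppose that $Y(\cdot,u)\in\mathcal M$ for all $u$ in a non-empty open subset of $\mathcal U$. Then near each $(y_0,u_0)$ with $u_0\in\mathcal U$,*

$$Y(y,u)=\sum_jc_j(y,u)\,Y_j(y)$$

*with analytic $c_j$.*

*Proof.* Consider the image of $Y(\cdot,u)$ in the finite-dimensional space $\mathcal O^\nu/(\mathcal M+\mathfrak m^k\mathcal O^\nu)$. It is a linear function of finitely many Taylor coefficients in $y$, so it is analytic in $u$. It vanishes on an open set, and hence vanishes on $\mathcal U$ together with all its $u$-derivatives. This holds for every $k$, so Krull's theorem gives $\partial_u^\gamma Y(\cdot,u_0)\in\mathcal M$ for every multi-index $\gamma$.

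Let $\mathcal O'$ be the ring of germs at $(y_0,u_0)$, with maximal ideal $\mathfrak m'$. Taylor expansion in $u$ gives $Y\in\mathcal O'\mathcal M+\mathfrak m'^k\mathcal O'^\nu$ for every $k$. Krull's theorem now gives $Y\in\mathcal O'\mathcal M$. ∎

**Lemma 2.** *Let $K'\subset\mathbb R^D$ be a closed box. There are a length $L$, a point $t^0\in S^{2L}$ with $W_{t^0}=1$ for all $\xi$, a closed cube $\Omega\subset S^{2L}$ centred at $t^0$, and functions $a_i$ such that*

$$G_m=\sum_{i=1}^{2L}a_i(x,\xi,m,t)\,V_i(t)\qquad\text{on }K'\times\Xi\times J\times\Omega. \tag{5}$$

*The $a_i$ are piecewise analytic in the following sense. Finitely many closed boxes cover $K'\times\Xi\times J$. Each box carries functions analytic near its product with $\Omega$. At each $(x,\xi,m)$, the $a_i$ are taken from the first box containing that point.*

*Proof.* Put $y=(x,\xi)$ and $Q=K'\times\Xi$. Consider all operators $WG_sW^{-1}$, where $s\in S$ and $W$ is a word with fixed arguments. By Frisch's theorem, the module they generate over the analytic germs along $Q$ is generated by finitely many of them. Call these

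$$Y_j=W_jG_{\sigma_j}W_j^{-1},\qquad j=1,\dots,\rho.$$

Let $t^0$ be the list of arguments of the unreduced word

$$\prod_{j=1}^\rho W_j\,R(\sigma_j,\sigma_j)\,W_j^{-1}.$$

Every block is the identity, so $W_{t^0}=1$. Let $i(j)$ be the position of the first argument of the middle factor in block $j$. By Eq. (4), $V_{i(j)}(t^0)=Y_j$.

Fix $(y_0,m_0)\in Q\times J$, and let $\mathcal M$ be generated by the germs of the $Y_j$ at $y_0$. It contains $G_s$ for all $s\in S$. By Eq. (4), it also contains $V_i(t)$ for all $t\in S^{2L}$. Lemma 1, with $\mathcal U=I$ and with $\mathcal U=S^{2L}$, gives

$$G_m=\sum_jc_j(y,m)Y_j,\qquad V_{i(j)}(t)=\sum_lc_{jl}(y,t)Y_l$$

near $(y_0,m_0,t^0)$.

Since $\sum_lc_{jl}(y,t^0)Y_l=Y_j$, we may replace $c_{jl}(y,t)$ by $c_{jl}(y,t)-c_{jl}(y,t^0)+\delta_{jl}$. This matrix is the identity at $t^0$, so it has an analytic inverse nearby. Solving for the $Y_l$ proves Eq. (5) on a box around $(y_0,m_0,t^0)$.

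Finitely many of these boxes cover the compact set $Q\times J$. Choose $\Omega$ inside all of their $t$-ranges. ∎

### A.3 An exact identity

Choose a compact neighbourhood $K_1$ of $K$ and a box $K'$ containing $K_1$ in its interior, and apply Lemma 2. Because $W_{t^0}=1$, we can shrink $\Omega$ so that the diffeomorphism underlying $W_t$ maps $K_1$ into $K'$ for all $t\in\Omega$ and $\xi\in\Xi$.

Let $\chi(t)$ be a polynomial that is non-negative on $\Omega$, vanishes on its boundary and integrates to one. Define

$$b_{u,t}(x)=\sum_i\partial_{t_i}\big[\chi(t)\,a_i(x,\xi,u,t)\big]$$

for $x\in K'$, and set it to zero elsewhere. Only $t$-derivatives occur, so $|b|\le b_0$ for a constant $b_0$.

**Lemma 3.** *For $\psi\in L^{1/\alpha}$ supported in $K$ and all $m,m'\in J$,*

$$(U_m-U_{m'})\psi=-\int_\Omega A_t\,(W_t-1)\psi\,dt, \tag{6}$$

*where*

$$A_t=\chi(t)(U_m-U_{m'})+\int_{m'}^mU_u\,b_{u,t}\,du .$$

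*Moreover, $\|A_t\|\le a_0:=2\max_\Omega\chi+|J|\,b_0$.*

*Proof.* The norm bound follows because each $U_u$ is an isometry.

First take $\psi$ smooth and supported in $K_1$. Put $\varphi=\int_\Omega\chi(t)W_t\psi\,dt$, which is smooth and supported in $K'$. We have

$$V_i(t)W_t\psi=\partial_{t_i}(W_t\psi-\psi).$$

Using Eq. (5) and integrating by parts in $t$ at fixed $x$ gives

$$G_u\varphi=\int_\Omega\chi\sum_ia_i\,\partial_{t_i}(W_t\psi-\psi)\,dt=-\int_\Omega b_{u,t}\,(W_t-1)\psi\,dt .$$

In addition,

$$(U_m-U_{m'})\varphi=\int_{m'}^mU_uG_u\varphi\,du,\qquad\psi=\varphi-\int_\Omega\chi\,(W_t-1)\psi\,dt .$$

Together these give Eq. (6). Both sides of it are bounded operators on $L^{1/\alpha}$, so mollification extends it to every $\psi$ supported in $K$. ∎

### A.4 Conclusion of the proof

Take $\alpha=\frac12$ and $\psi=\sqrt p$. For any density $r$, let

$$h(m)=\|U_m\psi-\sqrt r\|_2=H(P_m,\hat P_m).$$

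By isometry,

$$\|(R(s,s')-1)\psi\|_2=\|U_s\psi-U_{s'}\psi\|_2\le h(s)+h(s').$$

The telescoping sum

$$W_t-1=\sum_{l=1}^LW^{(l-1)}\big(R(s_l,s_l')-1\big) \tag{7}$$

then gives $\|(W_t-1)\psi\|_2\le\sum_ih(t_i)$. By Lemma 3, for all $m,m'\in J$,

$$H(q_m,q_{m'})\le2La_0|S|^{2L-1}\int_Sh(s)\,ds .$$

Now use $h(m)\le H(q_m,q_{m'})+h(m')$ and average over $m'\in S$. Since $\int_Sh\le\mu_0^{-1}\int h\mu\le\mu_0^{-1}\mathcal E$, we obtain

$$h(m)\le\mu_0^{-1}\left(2La_0|S|^{2L-1}+|S|^{-1}\right)\mathcal E .$$

Neither $L$ nor $a_0$ depends on $\xi$, $p$ or $r$. Together with Eq. (1), this proves Theorem 1. ∎

## B Proof of the explicit bound

We use the differencing of polynomial sequences in nilpotent groups [25].

Let $\Gamma_a$ be the set of triangular maps in which $f_j$ has weighted degree at most $w_j-a$, with $f_j=0$ if this number is negative. Substituting a polynomial of weighted degree at most $w_i$ for $x_i$ does not raise weighted degrees. Hence $\Gamma_0$ is closed under composition and, by solving for one coordinate at a time, under inversion. In particular, the map $g_m$ of App. A.1 lies in $\Gamma_0$.

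For $g\in\Gamma_a$, define $(\partial g)_m=g_{m+\tau}\circ g_m^{-1}$. Then

$$(\partial g)_m(x)-x=(g_{m+\tau}-g_m)\big(g_m^{-1}(x)\big).$$

Taking a difference in $m$ lowers the weighted degree by at least one, so $\partial g\in\Gamma_{a+1}$. As $\Gamma_{k+1}$ contains only the identity, $\partial^{k+1}g=\mathrm{id}$.

By induction on $a\ge1$, $(\partial^ag)_m$ is a product of pairs $g_u\circ g_v^{-1}$ in which the mass $m+j\tau$ occurs $\binom aj$ times. In particular, $m$ itself occurs exactly once. Invert the relation $\partial^{k+1}g=\mathrm{id}$ if necessary, and rotate the pairs cyclically so that $g_m$ comes first. Solving for $g_m$ gives

$$U_m=U_{v_\ell}U_{u_\ell}^{-1}\cdots U_{v_2}U_{u_2}^{-1}U_{v_1},\qquad\ell=2^k,$$

where $m+j\tau$ occurs $\binom{k+1}j$ times on the right, for $j=1,\dots,k+1$.

Take $\alpha=\frac12$ and apply this product to $\psi=\sqrt p$. We have

$$\|U_s\psi-\sqrt r\|_2=\|U_s^{-1}\sqrt r-\psi\|_2=h(s).$$

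The successive factors therefore send $\psi$ approximately to $\sqrt r$, back to $\psi$, and so on, ending at $\sqrt r$. Each factor is an isometry, so the errors add. This is Eq. (3). ∎

## C Proof of the finite-sample bound

**Reduction to SB moments.** Take $\alpha=1$ and $F=f\circ d_\theta(\cdot,m)$. The template bias is

$$\int F(\bar q-q_m)=\int\mu(m')\int F(q_{m'}-q_m)\,dz\,dm' .$$

It thus suffices to bound $\int F(q_m-q_{m'})$ uniformly in $m$ and $m'$.

Insert Eq. (7) into Eq. (6) with $\psi=p$, and use

$$\big(R(s_l,s_l')-1\big)p=U_{s_l'}^{-1}(q_{s_l}-q_{s_l'}).$$

The adjoint of $T_g$ is composition with $g$. Let $\gamma_{l,t}$ be the diffeomorphism underlying $W^{(l-1)}U_{s_l'}^{-1}$. Then $\int F(q_m-q_{m'})$ is a superposition, with total absolute weight at most $L(2+|J|)$, of terms

$$\int_\Omega\int\phi(z,t)\,\big(q_{s_l}(z)-q_{s_l'}(z)\big)\,dz\,dt,\qquad\phi=\big(\omega\cdot(F\circ g_u)\big)\circ\gamma_{l,t}.$$

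Here $u\in J$, and $\omega$ is either $\chi(t)$ or $b_{u,t}$.

Fix all coordinates of $t$ except $(s,s')=(s_l,s_l')$, and extend $\phi$ by zero to $(s,s')\in S^2$. Put

$$\tilde\phi(z,s,s')=\phi(z,s,s')-\phi(z,s',s).$$

The remaining integral equals $\iiint\tilde\phi\,q_s\,dz\,ds\,ds'$. By antisymmetry, $\iint\tilde\phi\,ds\,ds'=0$ for each $z$, so we may replace $q_s$ by $q_s-\bar q$.

Since $\mu$ is monotone on $S$, the sets $S_\lambda=\{s\in S:1/\mu(s)>\lambda\}$ are intervals, and

$$\frac{1_S}{\mu}=\int_0^{1/\mu_0}1_{S_\lambda}\,d\lambda .$$

The remaining integral is therefore

$$\int_Sds'\int_0^{1/\mu_0}d\lambda\;\mathbb E\big[\kappa(Z,M)-\kappa(Z,\hat M)\big],\qquad\kappa(z,s)=1_{S_\lambda}(s)\,\tilde\phi(z,s,s').$$

Let $\mathcal D$ consist of all functions of this form, with an arbitrary subinterval of $S$ in place of $S_\lambda$. Let every parameter range over all its values, including $\xi$ and $f$. Restrict $z$ to a box containing $g_s(K)$ for all $s\in J$ and $\xi\in\Xi$. This class does not depend on the actual $\theta^*$, $p$ or $\mu$. We have shown that, for a constant $C_1$ and every $\theta$,

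$$\sup_{m,f}\left|\int f\,(\hat P_m-P_m)\right|\le C_1\sup_{\kappa\in\mathcal D}\left|\mathbb E\big[\kappa(Z,M)-\kappa(Z,\hat M)\big]\right| . \tag{8}$$

**Uniform convergence.** All analytic maps above are evaluated on compact sets, and $b$ is piecewise analytic on finitely many boxes. Hence $\mathcal D$ is bounded and definable. So are the summands of $\hat\Delta_n$, indexed by $(\theta,\kappa)$, and the summands of the template average, indexed by $(\theta,m,f)$.

The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal [26], so the subgraphs of a definable family have finite VC dimension [27]. For a bounded class of this kind, Dudley's entropy bound and the bounded-differences inequality show that empirical means of independent samples are uniformly within $C_2\sqrt{\ln(2/\delta)/n}$ of their expectations, with probability at least $1-\delta/2$ [28].

Apply this to both classes; the pairs of events in $\hat\Delta_n$ are independent. Combining the result with Eq. (8) proves the first claim. At the true transport, $Z$ is independent of $M$, so all expectations on the right of Eq. (8) vanish. This proves the second claim. ∎

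## D Examples for insufficiency of weaker conditions

**Enlarged latent space.** Let $X$ be independent of $M$, and take

$$e(x,m)=(x,\varepsilon m),\qquad d((z,z'),\hat m)=z .$$

Reconstruction and transport are exact, so the reconstruction and adversarial losses are optimal. The consistency loss is $\varepsilon^2\,\mathbb E(M-\hat M)^2$, which tends to zero with $\varepsilon$. For every $\varepsilon>0$, however, a cut on the last latent coordinate selects any chosen mass window. Small TRANSIT losses therefore do not imply approximate latent independence.

**Decorrelating only a score.** This example adapts the instability of limited-angle tomography [29]. Rescale the mass so that $J\subset(-\pi/2,\pi/2)$ and $0$ is interior to the SR. Let $p_0$ be a smooth, rotationally symmetric density of compact support in $\mathbb R^2$, with marginal $\rho_0$. Put

$$p_\lambda(z)=p_0(z)(1+\sin\lambda z_1).$$

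Let $X$ be the rotation of $Z^*\sim p_\lambda$ by the angle $-m$, so that Assumption A holds. Use $X_1$ as the score. Its density at mass $m$ is

$$\rho_0(y)+\int p_0(y,v)\sin\big(\lambda(y\cos m-v\sin m)\big)\,dv .$$

On the SB, $|\sin m|$ is bounded below. Repeated integration by parts in $v$ shows that the second term is uniformly $O(\lambda^{-a})$ for every $a$. The score is thus almost perfectly decorrelated there.

At $m=0$, the density is $\rho_0(y)(1+\sin\lambda y)$. As $\lambda\to\infty$, the efficiency of the cut $\sin\lambda y>0$ tends to $1/2$ on the SB and to $1/2+1/\pi$ at $m=0$. No analogue of Corollary 1 holds for a single score.

**Smooth but non-analytic mass dependence.** Let $X=Z^*+c(M)$, where $c\ne0$ is smooth and supported inside the SR. The identity encoder has $\Delta=0$, but its template is wrong wherever $c(m)\neq0$. Analyticity in Assumption A cannot be replaced by infinite differentiability.
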